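\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cond}[thm]{Condition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\bar{\Phi}}
\newcommand{\St}{\mathrm{Stab}}

\begin{document}

\title{The Optimal Collision Trade-Off of Locality-Sensitive Hashing on the Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A locality-sensitive hash family should make close points collide often and unrelated points collide rarely. On the high-dimensional sphere, the best trade-off between these two probabilities has been known up to a constant factor: it lies between the performance of cross-polytope hashing and an isoperimetric bound which treats every bucket as a spherical cap. We determine the trade-off up to a factor $1+o(1)$ as the collision probability of unrelated points tends to zero. No restriction is placed on the number, sizes or shapes of the buckets. The leading constant is the value of a variational problem for functions of one variable, and it is approached by hash functions built from Gaussian projections. Neither of the two earlier bounds is sharp. In particular, cross-polytope hashing can be improved for every angle below $\pi/2$, but asymptotically no family improves its collision probability by five percent. The main tool is a Poisson-type bound for maxima of smoothed indicators of arbitrary small sets in Gaussian space.
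\end{abstract}

\section{Introduction}\label{sec:intro}

A locality-sensitive hash (LSH) family on the unit sphere $S^{d-1}$ is a random function $h$ which assigns a bucket to each point. Given $\rho\in(0,1)$, its quality is described by the two probabilities
\begin{equation}\label{eq:p}
p_1=\inf_{\langle x,y\rangle\ge\rho}\PP\big(h(x)=h(y)\big),\qquad p_2=\PP\big(h(U)=h(U')\big),
\end{equation}
where $U,U'$ are uniform on the sphere and $U,U',h$ are independent. In nearest neighbor search \cite{IM}, $p_1$ is the chance of finding a close point in the bucket of the query, and $p_2$ is the expected fraction of a random data set that has to be inspected. The basic design question is how large $p_1$ can be when $p_2\le 1/q$.

The exponent in the answer is known. Spherical LSH \cite{AINR,AR} attains $p_1=q^{-(1-\rho)/(1+\rho)+o(1)}$, and this exponent cannot be improved; see \cite{MNP,Dub,OWZ,AILRS} for lower bounds on LSH. A practical scheme with the same exponent is cross-polytope hashing, proposed in \cite{TT} and analyzed by Andoni, Indyk, Laarhoven, Razenshteyn and Schmidt \cite{AILRS}. Since the exponent does not distinguish between such schemes, the latter authors also proved a fine-grained limitation on all families, by comparing each bucket with a spherical cap of the same measure. Their bound is close to the performance of cross-polytope hashing but does not match it. Other spherical codes are compared with the cross-polytope in \cite{Laa}.

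The gap persists for large $q$. Let $\Lambda_q$ be the collision probability that $q$ caps of measure $1/q$ would have if they tiled a sphere of very high dimension. Hashing to the largest of $q$ Gaussian projections gives only the fraction $\Gamma(1+1/(1+\rho))^2+o(1)$ of $\Lambda_q$ \cite{dKPW,KKMO}, and the same holds for the cross-polytope. A single bucket can be a cap, so no argument that examines buckets one at a time can close the gap. One has to quantify the loss caused by the requirement that the buckets be disjoint. The same difficulty underlies the Standard Simplex Conjecture \cite{IsM}. That conjecture concerns a given number of parts of equal measure, whereas here only the expected sum of the squared measures is constrained.

In this work we close the gap. We show that the largest possible $p_1$ is $(\kappa(\rho)+o(1))\Lambda_q$, where $\kappa(\rho)$ is defined in \eqref{eq:kappa} and satisfies
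\[
\Gamma\Big(1+\frac1{1+\rho}\Big)^2<\kappa(\rho)\le\Big(\frac\pi4\Big)^{2\rho/(1+\rho)}<1 .
\]
To our knowledge, this is the first bound for general families that improves the constant of the cap bound.

The proof shows that the buckets of any partition compete for space at least as strongly as the points of a Poisson process do. For half-spaces of equal measure, an exact comparison of this kind is Mulgund's domination of Gaussian maxima by the regular simplex \cite{Mul1,Mul2}. We need an asymptotic version for arbitrary sets. To obtain it we follow the conditional probability of each bucket along a Brownian motion, as in Eldan's approach to noise stability \cite{Eld}, and prove that over a time interval of order $1/\log q$ it is close to the exponential of a linear function. The semi-log-convexity used in this step also plays a central role in \cite{EL}.

Section \ref{sec:model} describes the model and the hash families. Section \ref{sec:main} states the assumptions and the main results, Section \ref{sec:num} compares the constants numerically, and Section \ref{sec:conc} lists what remains open. All proofs are in the appendices.

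\section{Locality-sensitive hashing on the sphere}\label{sec:model}

\subsection{Hashing model}

A hash family is a jointly measurable random map $h$ from $S^{d-1}$ to a countable set. For real $q\ge2$, let $P_d(\rho,q)$ be the supremum of $p_1$ over all families with $p_2\le1/q$. Throughout,
\[
\alpha=\frac1{1+\rho}\in\Big(\frac12,1\Big),\qquad \beta=1-\alpha=\frac{\rho}{1+\rho}.
\]
Let $\Phi$ be the standard normal distribution function and $\bP=1-\Phi$. For a standard bivariate normal pair $(\xi,\xi')$ with correlation $\rho$, put
\[
D(t)=\PP\big(\xi>\bP^{-1}(t),\ \xi'>\bP^{-1}(t)\big).
\]
The cap benchmark is
\begin{equation}\label{eq:Lambda}
\Lambda_q=qD(1/q)\sim\frac{(1+\rho)^{3/2}}{(1-\rho)^{1/2}}\;q^{1-2\alpha}\,(4\pi\log q)^{-\beta},\qquad q\to\infty .
\end{equation}
This equivalence is classical \cite{KKMO} and is recalled in Appendix \ref{app:not}.

\subsection{Cross-polytope hashing and priority hashing}\label{sec:schemes}

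Let $g_1,g_2,\ldots$ be independent standard Gaussian vectors in $\R^d$. For even $q$, \emph{cross-polytope hashing} maps $x$ to the index and the sign of the largest in absolute value of the projections $\langle x,g_i\rangle$, $i\le q/2$.

The schemes that turn out to be optimal differ from it in two ways. The projections may be of several types, and a point with no large projection is discarded. Call a \emph{profile} a finite family $(\theta_j,\varphi_j)$ of numbers $\theta_j>0$ and nonzero nondecreasing functions $\varphi_j:[0,\infty)\to[0,\infty)$ such that, for some $T\in(0,\infty)$,
\begin{equation}\label{eq:profile}
\sum_j\theta_j\varphi_j(w)=\min(w,T),\qquad w\ge0 .
\end{equation}
Each $\varphi_j$ is then continuous, vanishes at zero and is constant on $[T,\infty)$.

\emph{Priority hashing} with this profile and parameter $q$ uses $\lfloor\theta_jq\rfloor$ projections of type $j$. An index $i$ of type $j$ receives the priority $w_j(u_i)$, where
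\[
u_i=q\,\bP(\langle x,g_i\rangle),\qquad w_j(u)=\inf\{w:\varphi_j(w)\ge u\}\in[0,T]\cup\{\infty\}.
\]
The point $x$ is mapped to the index with the smallest finite priority. The set of projection vectors for which all priorities are infinite is divided, in any fixed way, into $\lceil q^2\rceil$ further buckets of equal Gaussian measure. These buckets contribute $O(q^{-2})$ to $p_2$ in the regime considered below.

\section{Asymptotic properties of optimal hashing}\label{sec:main}

\subsection{Assumptions and the limiting problem}

\begin{cond}\label{cond}
The correlation $\rho\in(0,1)$ is fixed, $q\to\infty$, and the dimension $d=d(q)$ satisfies $d/(\log q)^2\to\infty$.
\end{cond}

The requirement on $d$ makes the inner product of two random points, which is of order $d^{-1/2}$, negligible for their collision probability. It holds in particular for the full cross-polytope, where $q=2d$.

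Let $W$ be a standard exponential variable. The \emph{value} and the \emph{cost} of a profile are
\[
v=\sum_j\theta_j\big(\E[\varphi_j(W)^\alpha]\big)^2,\qquad c=\sum_j\theta_j\big(\E[\varphi_j(W)]\big)^2,
\]
and we define
\begin{equation}\label{eq:kappa}
\kappa(\rho)=\sup_{\text{profiles}}\ \frac{v}{c^{\,2\alpha-1}} .
\end{equation}
Heuristically, $W$ is the best priority among the competitors of a given index, and an index of type $j$ wins if $u_i\le\varphi_j(W)$.

\subsection{The optimal trade-off}

\begin{thm}\label{thm:main}
Under Condition \ref{cond},
\[
P_d(\rho,q)=\big(\kappa(\rho)+o(1)\big)\Lambda_q .
\]
For each $\varepsilon>0$, priority hashing with a fixed profile and a suitable parameter attains $p_2\le1/q$ and $p_1\ge(\kappa(\rho)-\varepsilon)\Lambda_q$ for all large $q$.
\end{thm}

\begin{thm}\label{thm:cp}
Under Condition \ref{cond}, cross-polytope hashing has $p_2=(1+o(1))/q$ and $p_1=(\Gamma(1+\alpha)^2+o(1))\Lambda_q$. Moreover, for every $\rho\in(0,1)$,
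\begin{equation}\label{eq:bounds}
\Gamma(1+\alpha)^2<\kappa(\rho)\le(\pi/4)^{2\beta}<1.05\,\Gamma(1+\alpha)^2 .
\end{equation}
\end{thm}

In terms of the usual LSH exponent, Theorem \ref{thm:main} and \eqref{eq:Lambda} give
\begin{multline*}
\frac{\log(1/P_d(\rho,q))}{\log q}=\frac{1-\rho}{1+\rho}+\frac{\beta\log(4\pi\log q)}{\log q}\\
-\frac{\log\big(\kappa(\rho)(1+\rho)^{3/2}(1-\rho)^{-1/2}\big)+o(1)}{\log q}.
\end{multline*}
The first two terms are common to cross-polytope hashing and the cap bound, and the third is new. By \eqref{eq:bounds}, $\kappa(\rho)\to\pi/4$ as $\rho\to1$. In this limit cross-polytope hashing becomes optimal, while the cap bound is too large by the factor $4/\pi$.

\section{Numerical comparison}\label{sec:num}

Table \ref{tab} evaluates the closed-form expressions in \eqref{eq:bounds}. The last two columns give the largest asymptotic gain over cross-polytope hashing that is compatible with the cap bound and with our results.

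\begin{table}[h]
\centering
\begin{tabular}{c|cc|cc}
$\rho$ & $\Gamma(1+\alpha)^2$ & $(\pi/4)^{2\beta}$ & cap bound & Theorems \ref{thm:main}, \ref{thm:cp}\\ \hline
0.25 & 0.867 & 0.908 & 1.153 & 1.047\\
0.50 & 0.815 & 0.851 & 1.227 & 1.045\\
0.75 & 0.793 & 0.813 & 1.261 & 1.025\\
0.90 & 0.787 & 0.795 & 1.270 & 1.010
\end{tabular}
\caption{Bounds on $\kappa(\rho)$ and on the ratio $\kappa(\rho)/\Gamma(1+\alpha)^2$, rounded to three decimals.}\label{tab}
\end{table}

In all four cases, most of the earlier gap was due to the bound and not to the scheme.

\section{Conclusion}\label{sec:conc}

We have found the leading constant in the optimal collision trade-off for data-independent hashing on the sphere, together with schemes that approach it. The constant is given by a variational problem which we have not solved in closed form, although \eqref{eq:bounds} locates it within five percent. Our argument also gives no useful rate of convergence, so it does not identify the best family for a given moderate $q$. Two further regimes remain open: dimensions $d=O(\log^2q)$, and far pairs with a fixed positive inner product.

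\appendix

\section{Organization of the proofs and notation}\label{app:not}

Appendix \ref{app:half} proves a Poisson bound for half-spaces, and Appendix \ref{app:smooth} extends it to smoothed indicators of arbitrary sets. Appendix \ref{app:upper} deduces the upper bound in Theorem \ref{thm:main}. Appendix \ref{app:lower} analyzes the two schemes, and Appendix \ref{app:const} proves \eqref{eq:bounds}.

Let $\gamma$ be the standard Gaussian measure in any finite dimension, and let $T_rf(x)=\E f(rx+\sqrt{1-r^2}\,Y)$ with $Y\sim\gamma$. We write $\St_r(A)=\langle1_A,T_r1_A\rangle$, the inner product being that of $L^2(\gamma)$. For a partition $\mathcal A$, $\St_r(\mathcal A)$ is the sum over its parts. By the Hermite expansion, $T_r$ is positive semidefinite for $r\ge0$, and $\St_r(\mathcal A)$ is a power series in $r$ whose coefficients are nonnegative and sum to one. We use three classical results, all valid in every dimension.
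\begin{itemize}
\item Borell's inequality \cite{Bor85}: if $0\le f\le1$, then $\langle f,T_\rho f\rangle\le D(\int f\,d\gamma)$.
\item Hypercontractivity \cite{Nel}: $\|T_rf\|_k\le\|f\|_{1+r^2(k-1)}$ for $k\ge1$ and $0\le r\le1$.
\item Gaussian isoperimetry \cite{Bor75}: if $\gamma(F)\ge\bP(x)$, then the $s$-neighborhood of $F$ has measure at least $\bP(x-s)$.
\end{itemize}

Differentiation and Mills' ratio give, as $t\to0$,
\[
D'(t)=2\bP\big(\sqrt{2\alpha-1}\,\bP^{-1}(t)\big)\sim\frac{2\,t^{2\alpha-1}}{\sqrt{2\alpha-1}}\big(4\pi\log(1/t)\big)^{-\beta}.
\]
Integration yields \eqref{eq:Lambda} and $tD'(t)/D(t)\to2\alpha$. Put
\[
H_q(u)=\big(D(u/q)/D(1/q)\big)^{1/2},\qquad 0\le u\le q .
\]
Then $H_q(u)\to u^\alpha$ uniformly on bounded sets. For each $\varepsilon>0$ and all large $q$, we also have
\begin{equation}\label{eq:potter}
H_q(u)\le2\max(u^{\alpha-\varepsilon},u^{\alpha+\varepsilon}),\qquad 0<u\le q .
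\end{equation}
Indeed, when $u/q$ is below a small constant this follows by integrating $D'/D$. Otherwise it follows from $D\le1$ and \eqref{eq:Lambda}.

\section{A Poisson bound for half-spaces}\label{app:half}

\begin{lem}\label{lem:half}
For each $K\ge1$ there is a function $\omega_K\ge0$ with $\omega_K(b)\to0$ as $b\to\infty$ such that the following holds. If $(\xi_i)$ is a finite centered Gaussian vector with unit variances, $b_i\in[b,Kb]$ and $\mu=\sum_i\bP(b_i)$, then
\[
\PP(\xi_i>b_i\text{ for some }i)\le1-e^{-\mu}+\omega_K(b).
\]
\end{lem}

\begin{proof}
For $\mu>\mu_0$ the inequality holds with error $e^{-\mu_0}$, so it suffices to treat $\mu\le\mu_0$ for each fixed $\mu_0$. Fix $s\ge1$, let $b$ be large, and put $\eta=s^2/b^2$. Write $\xi=\sqrt{1-\eta}\,\xi'+\sqrt\eta\,\xi''$, where $\xi',\xi''$ are independent copies of $\xi$, and set
\[
d_i=\frac{b_i-\sqrt{1-\eta}\,\xi_i'}{\sqrt\eta},\qquad J=\{i:\ s/2\le d_i\le2Ks\}.
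\]
Thus $\xi_i>b_i$ if and only if $\xi_i''>d_i$, and $\E\bP(d_i)=\bP(b_i)$.

We first discard the indices outside $J$. There is a standard normal $\chi_i$, independent of $\xi_i$, with $\xi_i''=\sqrt\eta\,\xi_i+\sqrt{1-\eta}\,\chi_i$. Hence
\[
d_i=\sqrt\eta\,b_i+\sqrt{1-\eta}\,\chi_i-\frac{1-\eta}{\sqrt\eta}(\xi_i-b_i).
\]
Here $\sqrt\eta\,b_i\in[s,Ks]$ and $\E[\xi_i-b_i\mid\xi_i>b_i]\le1/b$. Markov's inequality gives $\PP(i\notin J\mid\xi_i>b_i)\le4/s$. An exceedance outside $J$ therefore has probability at most $4\mu_0/s$.

Next we show that $J$ is small and contains no pair with appreciable negative correlation. The event $d_i\le2Ks$ has the form $\xi_i'\ge b_i'$, with $b_i'\ge b/2$ for large $b$. By Markov's inequality, $\bP(b_i')\le C_s\bP(b_i)$, where $C_s=1/\bP(2Ks)$. Thus $\PP(|J|>b^{1/4})\le C_s\mu_0b^{-1/4}$. If the correlation $r_{ij}$ of $\xi_i$ and $\xi_j$ is less than $-1/b$, conditioning on $\xi_i'$ gives
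\[
\PP(i,j\in J)\le\bP(b_i')\,\bP(b_j'+1/2)\le e^{-b/4}\,\bP(b_i')\bP(b_j').
\]
So $J$ contains such a pair with probability at most $C_s^2\mu_0^2e^{-b/4}$.

Now condition on a value of $\xi'$ for which $|J|\le b^{1/4}$ and $r_{ij}\ge-1/b$ on $J$. Interpolate linearly from the identity to $(r_{ij})_{i,j\in J}$. By Plackett's identity \cite{Pla}, the derivative of an orthant probability with respect to the $(i,j)$ correlation is the bivariate density at $(d_i,d_j)$ times a conditional probability. The positive correlations thus contribute nonnegatively, and each negative one contributes at least $-1/b$. It follows that
\begin{align*}
\PP(\xi_i''\le d_i\text{ for all }i\in J\mid\xi')&\ge\prod_{i\in J}\Phi(d_i)-b^{-1/2}\\
&\ge\exp\Big(-\frac{\sum_i\bP(d_i)}{\Phi(s/2)}\Big)-b^{-1/2},
\end{align*}
where the last sum is over all indices. By Jensen's inequality, the probability of no exceedance is at least
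\[
e^{-\mu/\Phi(s/2)}-4\mu_0/s-C_s\mu_0b^{-1/4}-C_s^2\mu_0^2e^{-b/4}-b^{-1/2}.
\]
Let $b\to\infty$ and then $s\to\infty$.
\end{proof}

\section{A Poisson bound for smoothed indicators}\label{app:smooth}

Fix $\delta\in(0,1)$. In this appendix $A_1,\ldots,A_n$ are disjoint Borel sets with
\[
m_i:=q\gamma(A_i)\in[\delta,1/\delta],
\]
so that $n\le q/\delta$. Constants $C$ depend only on $\rho$ and $\delta$. All $o(1)$ terms refer to $q\to\infty$ and are uniform in the dimension and in the sets. For $X\sim\gamma$, define
\[
a_i=\Big(\frac{\St_\rho(A_i)}{D(1/q)}\Big)^{1/2},\qquad G_i=\frac{T_\rho1_{A_i}(X)}{\Lambda_q},\qquad n_i(x)=\Big(\frac{\alpha a_i}{x}\Big)^{1/\beta}.
\]
Borell's inequality gives $0<a_i\le H_q(m_i)\le C$.

\begin{lem}\label{lem:tail}
Let $Z$ be any conditional expectation of $G_i$. Then
\begin{equation}\label{eq:tail}
q\PP(Z\ge x)\le\begin{cases}Cx^{-2/\beta},&0<x\le1,\\ Cx^{-4/3},&x\ge1.\end{cases}
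\end{equation}
For fixed $x>0$,
\begin{equation}\label{eq:tail2}
q\PP(Z\ge x)\le Cx^{-1/\beta}+o(1).
\end{equation}
Finally, uniformly in $x\ge\delta$,
\begin{equation}\label{eq:call}
q\,\E(G_i-x)_+\le\int_x^\infty n_i(y)\,dy+o(1).
\end{equation}
\end{lem}

\begin{proof}
Let $E$ be an event of probability $u/q$, and let $f(X)=\PP(E\mid X)$. The Cauchy--Schwarz inequality for the form $\langle\cdot,T_\rho\,\cdot\rangle$ and Borell's inequality give
\begin{equation}\label{eq:cs}
q\,\E[G_i1_E]=\frac{\langle f,T_\rho1_{A_i}\rangle}{D(1/q)}\le a_iH_q(u).
\end{equation}
With $E=\{Z\ge x\}$ we obtain $xu\le CH_q(u)$. Now \eqref{eq:tail} follows from \eqref{eq:potter} with $\varepsilon=\beta/2$, since $\beta<1/2$. For fixed $x$ this bounds $u$, and \eqref{eq:tail2} follows from $H_q(u)\to u^\alpha$.

With $E=\{G_i>x\}$ and $x\ge\delta$, the number $u$ is again bounded. The left side of \eqref{eq:call} is thus at most $a_iu^\alpha-xu+o(1)$, and $\sup_{u\ge0}(a_iu^\alpha-xu)=\int_x^\infty n_i$.
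\end{proof}

We now localize. Let $B$ be a standard Brownian motion and take $X=B_{\rho^2}/\rho$, so that $\Lambda_qG_i=\PP(B_1\in A_i\mid B_{\rho^2})$. Fix $\tau\ge1$ and set
\[
N=\Big\lceil\frac{2\log(1/\Lambda_q)}{\tau^2}\Big\rceil,\qquad\eta=\frac{1-\rho^2}{N-1},\qquad t=\rho^2-\eta .
\]
Then $N\to\infty$, $t>0$ for large $q$, and $1-t=N\eta$. Write $\E_t$ for conditional expectation given $B_t$. With $M_i(x)=\PP(B_1\in A_i\mid B_t=x)$, put
\[
Z_i=\E_tG_i=\frac{M_i(B_t)}{\Lambda_q},\qquad v_i=\frac{\E_t[B_1-B_t\mid B_1\in A_i]}{1-t},\qquad\sigma_i=\sqrt\eta\,|v_i|,
\]
and
\[
L_i=Z_i\exp\big(\langle v_i,B_{\rho^2}-B_t\rangle-\sigma_i^2/2\big).
\]
The next lemma shows that $L_i$ approximates $G_i$ when $\sigma_i$ is nearly as large as possible. The one after it shows that this is the case wherever $Z_i$ matters.

\begin{lem}\label{lem:lin}
Let $\ell_i=(2/N)\log(1/M_i(B_t))$. Then $\sigma_i^2\le\ell_i$ and
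\[
\E_t|G_i-L_i|\le Z_i\sqrt{\ell_i-\sigma_i^2}.
\]
\end{lem}

\begin{proof}
Given $B_t$, divide $[t,1]$ into $N$ intervals of length $\eta$. Let $Q$ be the joint law of the $N$ increments of $B$, conditioned on $B_1\in A_i$. Its relative entropy with respect to $\mathcal N(0,\eta I)^{\otimes N}$ is $N\ell_i/2$. The law $Q$ is exchangeable, and each increment has mean $\eta v_i$. Hence the relative entropy of $Q$ with respect to $\mathcal N(\eta v_i,\eta I)^{\otimes N}$ is $N(\ell_i-\sigma_i^2)/2$, which must be nonnegative.

Relative entropy with respect to a product measure is at least the sum of the marginal relative entropies. The first marginal of $Q$ therefore has relative entropy at most $(\ell_i-\sigma_i^2)/2$ with respect to $\mathcal N(\eta v_i,\eta I)$. These two laws have densities $G_i/Z_i$ and $L_i/Z_i$ with respect to $\mathcal N(0,\eta I)$, and Pinsker's inequality completes the proof.
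\end{proof}

\begin{lem}\label{lem:steep}
For fixed $\tau\ge1$, $x_1>0$ and $\zeta\in(0,1)$,
\[
q\,\PP\big(Z_i\ge x_1,\ \sigma_i\le(1-\zeta)\tau\big)=o(1).
\]
\end{lem}

\begin{proof}
Regard the event as a set $F$ of values of the standard Gaussian vector $B_t/\sqrt t$. Suppose that $\gamma(F)\ge u/q$ along some sequence with $q\to\infty$, where $u>0$ is fixed. Put $b=\sqrt{2\log q}$. By \eqref{eq:Lambda}, $\tau^2N\sim(2\alpha-1)b^2$. Since $(2\alpha-1)/(1-\rho^2)=\alpha^2$, we have on $F$
\[
|v_i|\le(1-\zeta+o(1))\,\alpha b .
\]
A shift of the Gaussian density and Jensen's inequality give, for every vector $z$,
\[
M_i(B_t+z)\ge M_i(B_t)\exp\Big(\langle z,v_i\rangle-\frac{|z|^2}{2(1-t)}\Big).
\]
Fix $R>0$ and apply this with $|z|\le\sqrt t\,R/b\le\rho R/b$. As $\rho\alpha=\beta$, we obtain for large $q$ that $Z_i\ge\frac12x_1e^{-(1-\zeta)\beta R}$ on the $(R/b)$-neighborhood of $F$. By isoperimetry, this neighborhood has measure at least
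\[
\bP\big(\bP^{-1}(u/q)-R/b\big)\sim ue^R/q .
\]
Comparison with \eqref{eq:tail2} gives $ue^R\le Cx_1^{-1/\beta}e^{(1-\zeta)R}$. This is false for large $R$.
\end{proof}

\begin{thm}\label{thm:poisson}
For $\lambda\in[\delta,\infty)^n$, let $\nu(y)=q^{-1}\sum_in_i(y+\lambda_i)$. Then, uniformly in $\lambda$,
\[
\E\max_i(G_i-\lambda_i)_+\le\int_0^\infty\big(1-e^{-\nu(y)}\big)\,dy+o(1).
\]
\end{thm}

\begin{proof}
Fix $\bar x>1$, a large $\tau$, and $\zeta\in(0,1/2)$. Put
\[
k=2+2/\beta,\qquad x_1=e^{-k^2\tau^2},\qquad x_2=\delta e^{\tau^2/16}\ge1,
\]
and consider the $B_t$-measurable index set
\[
I=\{i:\ x_1\le Z_i\le x_2,\ \sigma_i>(1-\zeta)\tau\}.
\]

\emph{Step 1: indices outside $I$.} By \eqref{eq:tail},
\[
q\,\E[G_i;Z_i>x_2]=q\,\E[Z_i;Z_i>x_2]\le Cx_2^{-1/3}.
\]
Given $B_t$, the increments $B_{\rho^2}-B_t$ and $B_1-B_t$ have correlation $N^{-1/2}$. Hypercontractivity thus gives
\[
\E_t(\Lambda_qG_i)^k\le(\Lambda_qZ_i)^{k/(1+(k-1)/N)}\le(\Lambda_qZ_i)^{k-k^2/N}.
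\]
For $N\ge k^2$ and $Z_i\le1$, it follows that $\E_tG_i^k\le e^{k^2\tau^2/2}Z_i^{k-1}$. Using $(G_i-\delta)_+\le\delta^{1-k}G_i^k$ and \eqref{eq:tail}, we get
\[
q\,\E[(G_i-\delta)_+;Z_i<x_1]\le Ce^{k^2\tau^2/2}x_1=Ce^{-k^2\tau^2/2}.
\]
By Lemma \ref{lem:steep}, $q\,\E[G_i;\,x_1\le Z_i\le x_2,\,i\notin I]=o(1)$. Summing over $i$,
\begin{equation}\label{eq:out}
\sum_i\E[(G_i-\lambda_i)_+;i\notin I]\le Ce^{-\tau^2/48}+o(1).
\end{equation}

\emph{Step 2: linearization.} For $i\in I$ we have $\ell_i=\tau^2+o(1)$. Lemma \ref{lem:lin} and \eqref{eq:tail} give
\begin{equation}\label{eq:e}
e:=\sum_i\E[|G_i-L_i|;i\in I]\le C_\tau\sqrt\zeta+o(1),
\end{equation}
where $C_\tau$ depends only on $\rho,\delta,\tau$. By \eqref{eq:tail}, we also have $\sum_i\E(G_i-\bar x)_+\le C\bar x^{-1/3}$. Up to this error and those in \eqref{eq:out} and \eqref{eq:e}, it therefore suffices to bound
\[
V=\E\max_{i\in I}\big(\min(L_i,\bar x)-\lambda_i\big)_+ ,
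\]
where an empty maximum is zero.

\emph{Step 3: comparison.} Given $B_t$, consider the events $\{L_i>y+\lambda_i\}$ for $y\ge0$ and those $i\in I$ with $y+\lambda_i<\bar x$. Each says that one coordinate of a centered Gaussian vector with unit variances exceeds
\[
b_i=\frac1{\sigma_i}\log\frac{y+\lambda_i}{Z_i}+\frac{\sigma_i}2 .
\]
For large $q$ we have $\tau/2\le\sigma_i\le2\tau$. If $\tau^2\ge2\log\bar x$, then $\tau/8\le b_i\le(2k^2+2)\tau$. Lemma \ref{lem:half} applies with $K=16(k^2+1)$, which depends only on $\rho$. Let $\mu(y)$ be the sum of the conditional probabilities of these events. By concavity of $x\mapsto1-e^{-x}$,
\begin{align*}
V&\le\int_0^\infty\E\big(1-e^{-\mu(y)}\big)dy+\bar x\,\omega_K(\tau/8)\\
&\le\int_0^\infty\big(1-e^{-\nu}\big)dy+\int_0^\infty e^{-\nu}(\E\mu-\nu)\,dy+\bar x\,\omega_K(\tau/8).
\end{align*}
By \eqref{eq:call} and \eqref{eq:e}, uniformly in $y_0\ge0$,
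\[
\int_{y_0}^\infty\E\mu\le\sum_i\E(G_i-\lambda_i-y_0)_++e\le\int_{y_0}^\infty\nu+e+o(1).
\]
The function $e^{-\nu}$ increases to one, so it is an average of indicators of half-lines $[y_0,\infty)$. Hence $\int e^{-\nu}(\E\mu-\nu)\le e+o(1)$.

The total error is at most
\[
C\bar x^{-1/3}+Ce^{-\tau^2/48}+\bar x\,\omega_K(\tau/8)+2C_\tau\sqrt\zeta+o(1).
\]
Let $q\to\infty$, $\zeta\to0$, $\tau\to\infty$ and $\bar x\to\infty$, in this order.
\end{proof}

Since the sets are disjoint, $\sum_i1_{A_i}(X)(G_i-\lambda_i)\le\max_i(G_i-\lambda_i)_+$. Also, $\E[1_{A_i}(X)G_i]=a_i^2/q$. Theorem \ref{thm:poisson} therefore yields, uniformly in $\lambda\in[\delta,\infty)^n$,
\begin{equation}\label{eq:dual}
\frac1q\sum_ia_i^2\le F(\lambda)+o(1),\qquad F(\lambda)=\frac1q\sum_i\lambda_im_i+\int_0^\infty\big(1-e^{-\nu(y)}\big)dy .
\end{equation}

\section{The upper bound}\label{app:upper}

We write $\kappa=\kappa(\rho)$. Appendix \ref{app:const}, which does not depend on the other proofs, shows that $0<\kappa<1$.

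\begin{lem}\label{lem:medium}
In the setting of Appendix \ref{app:smooth}, if $q^{-1}\sum_im_i^2\le z$, then
\[
\frac1q\sum_ia_i^2\le\kappa z^{2\alpha-1}+2\delta+o(1).
\]
\end{lem}

\begin{proof}
We construct a profile from a minimizer $\lambda$ of $F$ on $[\delta,\infty)^n$. A minimizer exists because $F$ is continuous and tends to infinity with $|\lambda|$. We have $q\,\partial F/\partial\lambda_i=m_i-m_i'$, where
\[
m_i'=\int_0^\infty e^{-\nu(y)}\,|n_i'(y+\lambda_i)|\,dy .
\]
Thus $m_i'\le m_i$, with equality when $\lambda_i>\delta$.

The function $\nu$ decreases strictly from $T=\nu(0)$ to zero. Define
\[
\theta_i=1/q,\qquad\varphi_i(w)=n_i\big(\nu^{-1}(\min(w,T))+\lambda_i\big),\qquad\varphi_i(0)=0 .
\]
This family satisfies \eqref{eq:profile}. For $y\ge0$ and $u=n_i(y+\lambda_i)$, we have $\PP(\varphi_i(W)\ge u)=e^{-\nu(y)}$ and $y+\lambda_i=\alpha a_iu^{\alpha-1}$. Changing variables from $y$ to $u$ gives
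\[
\E\varphi_i(W)=m_i',\qquad a_i\,\E[\varphi_i(W)^\alpha]=\int_0^\infty(y+\lambda_i)e^{-\nu(y)}|n_i'(y+\lambda_i)|\,dy .
\]
In particular, the profile has cost at most $z$, and hence value $v\le\kappa z^{2\alpha-1}$.

Integration by parts gives $\int(1-e^{-\nu})\,dy=\int ye^{-\nu}|\nu'|\,dy$. Since $\sum_im_i\le q$, we obtain
\[
F(\lambda)=\frac1q\sum_i\lambda_i(m_i-m_i')+\frac1q\sum_ia_i\E[\varphi_i(W)^\alpha]\le\delta+\frac1{2q}\sum_ia_i^2+\frac v2 .
\]
Inserting this in \eqref{eq:dual} proves the lemma.
\end{proof}

\begin{thm}\label{thm:gauss}
For each $\varepsilon>0$ there is a $q_0=q_0(\rho,\varepsilon)$ such that, for $q\ge q_0$, every countable Borel partition $\mathcal A$ of a Gaussian space of any dimension satisfies
\[
\frac{\St_\rho(\mathcal A)}{\Lambda_q}\le\kappa z^{2\alpha-1}+\varepsilon(1+z),\qquad z=q\sum_{A\in\mathcal A}\gamma(A)^2 .
\]
\end{thm}

\begin{proof}
By Borell's inequality, a part of measure $m/q$ contributes at most $H_q(m)^2/q$ to the left side. Apply \eqref{eq:potter} with $\varepsilon_0=\frac12\min(\beta,\alpha-\frac12)$. It gives $H_q(m)^2\le4\delta^{2\varepsilon_0}m$ for $m<\delta$, and $H_q(m)^2\le4\delta^{2\varepsilon_0}m^2$ for $m>1/\delta$. All such parts together contribute at most $4\delta^{2\varepsilon_0}(1+z)$. The remaining parts contribute $q^{-1}\sum_ia_i^2$, which is bounded by Lemma \ref{lem:medium}. It remains to choose $\delta$ small.
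\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
Take a family with $p_2\le1/q$. The map $x\mapsto h(x/|x|)$ defines a random partition $\mathcal A$ of $\R^d$, up to a null set, with $\E z=qp_2\le1$. Put $S(r)=\E\,\St_r(\mathcal A)$. Since $0<2\alpha-1<1$, Theorem \ref{thm:gauss} and Jensen's inequality give
\[
S(\rho)\le(\kappa+o(1))\Lambda_q ,
\]
uniformly over the families.

By Condition \ref{cond}, we can choose $s=s(q)>0$ with $s\sqrt d\to\infty$ and $s\log q\to0$. For two standard Gaussian vectors in $\R^d$ with correlation $\rho^{1-s}$, the cosine of their angle is $\rho^{1-s}+O_\PP(d^{-1/2})$. It is therefore at least $\rho$ with probability tending to one. Using also that $S$ is a power series with nonnegative coefficients summing to one, we find
\[
(1-o(1))\,p_1\le S(\rho^{1-s})\le S(\rho)^{1-s}\le(\kappa+o(1))\Lambda_q .
\]
In the last step we used $\Lambda_q^{-s}\to1$.
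\end{proof}

\section{Analysis of the two schemes}\label{app:lower}

Both schemes apply a fixed partition $\mathcal A$ to the vector of projections. Two unit vectors with inner product $r$ thus collide with probability $\St_r(\mathcal A)$. This is nondecreasing for $r\ge0$, so $p_1=\St_\rho(\mathcal A)$.

\begin{lem}\label{lem:far}
Under Condition \ref{cond}, if every part of $\mathcal A$ has measure at least $q^{-3}$, then $p_2\le(1+o(1))\sum_{A\in\mathcal A}\gamma(A)^2$.
\end{lem}

\begin{proof}
By the Hermite expansion and hypercontractivity,
\[
\St_r(A)\le\St_{|r|}(A)\le\gamma(A)^{2/(1+|r|)}\le\gamma(A)^2q^{6|r|}.
\]
For $r=\langle U,U'\rangle$, the variable $\sqrt d\,r$ is sub-Gaussian uniformly in $d$. Hence $\E q^{6|r|}\to1$.
\end{proof}

\begin{lem}\label{lem:near}
Let $X_1$ be a coordinate of $X\sim\gamma$. Suppose that sets $A=A(q)$ satisfy $\PP(X\in A\mid q\bP(X_1)=u)\to f(u)$ for almost every $u>0$. Then
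\[
\liminf_{q\to\infty}\frac{\St_\rho(A)}{D(1/q)}\ge\Big(\int_0^\infty\alpha u^{\alpha-1}f(u)\,du\Big)^2 .
\]
\end{lem}

\begin{proof}
Let $b=\bP^{-1}(1/q)$ and $E=\{x:x_1>b\}$. The Cauchy--Schwarz inequality gives $\St_\rho(A)D(1/q)\ge\langle1_A,T_\rho1_E\rangle^2$. At a point with $q\bP(x_1)=u$ we have $x_1=b-(\log u+o(1))/b$, so that
\[
T_\rho1_E(x)=\bP\Big(\frac{b-\rho x_1}{\sqrt{1-\rho^2}}\Big)\sim u^{-\beta}\,\frac{D'(1/q)}2\sim\alpha u^{\alpha-1}\Lambda_q .
\]
The variable $q\bP(X_1)$ has density $1/q$ on $(0,q)$, and Fatou's lemma gives the claim.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
Fix a profile with value $v$ and cost $c$. For large $q$, an index of type $j$ has priority at most $w$ with probability $\varphi_j(w)/q$. This is continuous in $w$, so finite priorities are almost surely distinct. By \eqref{eq:profile} and independence, an index of type $j$ with $u_i=u$ wins with conditional probability tending to
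\[
e^{-w_j(u)}=\PP(\varphi_j(W)\ge u).
\]
It never wins if $u>\varphi_j(T)$. Its bucket therefore has measure $(\E\varphi_j(W)+o(1))/q$. By Lemma \ref{lem:near}, the stability of this bucket is at least $((\E[\varphi_j(W)^\alpha])^2-o(1))D(1/q)$. All priorities are infinite with probability tending to $e^{-T}$, so each of the further buckets has measure of order $q^{-2}$. Summing over the buckets and using Lemma \ref{lem:far},
\[
p_1\ge(v-o(1))\Lambda_q,\qquad p_2\le(c+o(1))/q .
\]
Now use the parameter $(1+\varepsilon)cq$ in place of $q$. Then $p_2\le1/q$ for large $q$, and \eqref{eq:Lambda} gives
\[
\liminf_{q\to\infty}p_1/\Lambda_q\ge v\,\big((1+\varepsilon)c\big)^{1-2\alpha}.
\]
The right side can be made arbitrarily close to $\kappa$.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem \ref{thm:cp}]
The cross-polytope partition has $q$ congruent parts. Thus $p_2\ge1/q$ by the Cauchy--Schwarz inequality, and $p_2\le(1+o(1))/q$ by Lemma \ref{lem:far}. In the notation of Appendix \ref{app:smooth}, all $m_i$ equal one, all $a_i$ have a common value $a$, and $p_1=a^2\Lambda_q$.

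Given $q\bP(X_1)=u<q/2$, the first coordinate wins with probability $(1-2u/q)^{q/2-1}\to e^{-u}$. Lemma \ref{lem:near} gives $\liminf a\ge\Gamma(1+\alpha)$. Conversely, \eqref{eq:dual} with all $\lambda_i=\delta$ gives
\[
a^2\le\delta+\int_0^\infty\big(1-e^{-(\alpha a/y)^{1/\beta}}\big)dy+o(1)=\delta+a\,\Gamma(1+\alpha)+o(1).
\]
Since $\delta$ is arbitrary, $a\to\Gamma(1+\alpha)$.
\end{proof}

\section{Bounds on the constant}\label{app:const}

\begin{proof}[Proof of \eqref{eq:bounds}]
Consider the profile with one type, $\theta=1$ and $\varphi(w)=\min(w,T)$. Its cost is $(1-e^{-T})^2$, and
\[
\sqrt v=\int_0^T\alpha w^{\alpha-1}e^{-w}dw\ge\Gamma(1+\alpha)-T^{-\beta}e^{-T}.
\]
As $T\to\infty$, it follows that
\[
v/c^{2\alpha-1}\ge\Gamma(1+\alpha)^2\big(1+(4\alpha-2-o(1))e^{-T}\big).
\]
This proves the first inequality, because $\alpha>1/2$.

For any profile, H\"older's inequality with weights $\beta$, $2\alpha-1$ and $\beta$, which sum to one, gives
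\[
\E[\varphi_j(W)^\alpha]\le\big(\E[\varphi_j(W)W^{-1/2}]\big)^\beta\big(\E\varphi_j(W)\big)^{2\alpha-1}\big(\E\sqrt W\big)^\beta .
\]
We square this, sum with the weights $\theta_j$, and apply H\"older's inequality with weights $2\beta$ and $2\alpha-1$. By \eqref{eq:profile},
\[
v\le\Big(\sum_j\theta_j\E[\varphi_j(W)W^{-1/2}]\Big)^{2\beta}c^{2\alpha-1}\big(\E\sqrt W\big)^{2\beta}\le\big(\E\sqrt W\big)^{4\beta}c^{2\alpha-1}.
\]
As $\E\sqrt W=\sqrt\pi/2$, the second inequality follows.

For the third, let $f(\alpha)=2(1-\alpha)\log(\pi/4)-2\log\Gamma(1+\alpha)$ on $[1/2,1]$, and let $\psi=\Gamma'/\Gamma$. Then $f''=-2\psi'(1+\alpha)\le-2\psi'(2)<-1$. The values $\Gamma(7/4)=0.91906\ldots$ and $\psi(7/4)=0.24747\ldots$ give $f(3/4)<0.0481$ and $|f'(3/4)|<0.012$. Hence
\[
\max f<0.0481+0.012^2/2<\log1.05 .\qedhere
\]
\end{proof}

\end{document}
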